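# Entropy and the order–disorder transition in symmetric diblock copolymer melts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-consistent field theory of an incompressible melt of symmetric diblock copolymers is analyzed in periodic cells of arbitrary size, shape and dimension. Leibler predicted in 1980, from a Landau expansion, a continuous transition from the disordered state to lamellae at $\chi N\approx10.495$. We prove that the disordered state is the unique global minimizer of the full free energy up to and including this value, which is sharp. The proof rests on a factorization of the segment density that turns the chain entropy into a sum of nonnegative terms. We also determine the leading asymptotics of the minimal free energy and of the order parameter above the threshold. As the threshold is approached, minimizing profiles are asymptotically lamellar around most points, uniformly in the volume.

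## 1. Introduction

We consider the free energy

$$
F_\chi(Q)=H(Q|Q_0)-\frac{\chi}{4}\int_{\mathbb T}m^2\,dx,\qquad m=\phi_A-\phi_B, \tag{1}
$$

under the incompressibility constraint

$$
\phi_A+\phi_B=1\quad\text{in }\mathbb T. \tag{2}
$$

Here $\mathbb T$ is a flat torus of dimension $d\ge1$, and $dx$ is its volume measure, normalized to have mass one. A polymer chain is a continuous path $(X_s)_{s\in I}$ in $\mathbb T$, with $I=[-\frac12,\frac12]$. The half $I_+=[0,\frac12]$ consists of monomers of type $A$, and $I_-=[-\frac12,0]$ of monomers of type $B$. The reference measure $Q_0$ is the law of the stationary Brownian motion with generator $\Delta$, and $H(Q|Q_0)$ is the relative entropy of a probability measure $Q$ on paths. The volume fractions $\phi_A,\phi_B$ are the densities of the measures $\int_{I_\pm}Q(X_s\in\cdot)\,ds$. We call $Q$ *admissible* if it has finite entropy and satisfies (2). The parameter $\chi>0$ is the product usually written $\chi N$. The *disordered state* is $Q_0$, and $F_\chi(Q_0)=0$.

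Problem (1)–(2) is the variational form of the self-consistent field theory (SCFT) of Gaussian chains [6, 13]; see also [3]. Indeed, a solution of the SCFT equations with fields $w_A,w_B$ and single-chain partition function $\mathcal Q$ defines the admissible measure

$$
dQ=\mathcal Q^{-1}\exp\Big(-\int_{I_+}w_A(X_s)\,ds-\int_{I_-}w_B(X_s)\,ds\Big)dQ_0 .
$$

For this measure, $F_\chi(Q)+\chi/4$ is the usual expression $-\log\mathcal Q+\int_{\mathbb T}(\chi\phi_A\phi_B-w_A\phi_A-w_B\phi_B)\,dx$.

Leibler [10] expanded the free energy to fourth order in $m$. He found that the disordered state loses linear stability at $\chi_s\approx10.495$, and concluded that a second-order transition to lamellae takes place there. This is the critical point of the standard phase diagram of block copolymers, and it is supported by numerical comparisons of candidate phases [12, 13]. However, neither an expansion nor a list of candidates excludes a state of finite amplitude with negative free energy at some $\chi<\chi_s$. The symmetry between $A$ and $B$ does not exclude it either. Symmetric $A_nB_n$ stars have the same $\chi_s$ for every $n$, yet expansions and computations give an earlier, first-order transition for $n\ge6$ [4, 8].

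The rigorous literature has concentrated on the Ohta–Kawasaki functional [14], a simplified approximation of (1). Global minimality of its uniform state is studied in [2, 7], and lamellae were recently shown to minimize its sharp-interface version [15]. These results do not apply to (1), where the entropy depends on $m$ only implicitly. To our knowledge, the threshold for global minimality in SCFT itself has not been determined rigorously. The direct argument, which applies Pinsker's inequality to the marginals of $Q$, reaches only $\chi=2$.

Informally, our results are as follows.

- **(M1)** In every cell, $Q_0$ is the unique global minimizer for $\chi\le\chi_s$. For every $\chi>\chi_s$ this fails in suitable cells.
- **(M2)** The transition is of second order. The minimal free energy over all states and all cells has the asymptotics that the Landau expansion gives for lamellae.
- **(M3)** As $\chi\searrow\chi_s$, the normalized composition of a near-minimizer is close to a single plane wave around most points.

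Section 2 states the theorems and outlines the arguments. Section 3 proves the entropy inequality behind (M1). Section 4 treats $\chi>\chi_s$, and Section 5 lists some remaining questions.

**Notation.** For functions of $s$ we write $\langle g\rangle=\int_Ig\,ds$, $\|g\|^2=\langle |g|^2\rangle$, $g'=\partial_sg$ and $[g]=g(\frac12)-g(-\frac12)$. We set $\sigma(s)=\operatorname{sign}s$ and $h(y)=y\log y-y+1$. The norm of $L^p(\mathbb T)$ is $\|\cdot\|_p$. Constants $c,C>0$ never depend on the size or shape of $\mathbb T$.

## 2. Main Results

### 2.1. Entropy Method

The structure factor of the ideal chain is

$$
S(\lambda)=\int_I\!\int_I\sigma(s)\sigma(t)e^{-\lambda|s-t|}\,ds\,dt=\frac{2}{\lambda^2}\big(\lambda-3+4e^{-\lambda/2}-e^{-\lambda}\big).
$$

By Lemma 3 below, it has a unique maximum point $\kappa$ on $(0,\infty)$. Leibler's threshold is

$$
\chi_s=2/S(\kappa).
$$

Numerically, $\kappa\approx3.785$ and $\chi_s\approx10.495$.

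**Theorem 1 (Sharp entropy inequality).** *There is $c=c(d)>0$ such that, on every flat torus, every admissible $Q$ satisfies*

$$
H(Q|Q_0)\ge\frac{\chi_s}{4}\int_{\mathbb T}m^2\,dx+c\int_{\mathbb T}m^4\,dx. \tag{3}
$$

*In particular, $Q_0$ is the unique minimizer of $F_\chi$ for all $\chi\le\chi_s$.*

The idea of the proof is the following. In SCFT, the density of $X_s$ is a product $\rho=qq^\dagger$ of two propagators. The same Hopf–Cole variables are used for Schrödinger bridges [9]. We also write $\rho=qq^\dagger$, but we do not use the propagators. At each point $x$ separately, we fix the factors by a linear relation $q^\dagger-q=K(q^\dagger+q)$. Here $K$ is a contraction of $L^2(I)$ built from the critical mode of the linearized problem. The contraction property makes $\langle\nabla q\cdot\nabla q^\dagger\rangle$ nonnegative, and the rest of the entropy can be computed exactly.

The critical mode is given by

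$$
\alpha(s)=1-e^{-\kappa(1/2-s)},\qquad\beta(s)=1-(2-e^{-\kappa/2})e^{-\kappa s},\qquad s\in I_+,
$$

extended continuously to $I$ by $\alpha(-s)=-\beta(s)$ and $\beta(-s)=-\alpha(s)$. We put

$$
r=\alpha+\beta,\qquad n=\alpha-\beta,\qquad\theta=\alpha\beta=\tfrac14(r^2-n^2),\qquad b=(1-e^{-\kappa/2})^2 .
$$

The function $r$ is odd, while $n$ and $\theta$ are even.

### 2.2. Analysis near the Bifurcation Point

Let $f(\chi)$ be the infimum of $F_\chi(Q)$ over all flat tori of dimension $d$ and all admissible $Q$. For $\lambda\ge0$, let $C_\lambda$ be the integral operator on $I$ with kernel $e^{-\lambda|s-t|}$. Define

$$
e_\lambda=\frac{\lambda+\kappa}{2}\,C_\lambda(\theta-c_\lambda),\qquad c_\lambda=\frac{\langle C_\lambda\theta\rangle}{\langle C_\lambda1\rangle},
$$

$$
G(\lambda)=\frac{\lambda+2\kappa}{4}\|\theta\|^2-\frac{\lambda+\kappa}{4}\langle\theta e_\lambda\rangle,\qquad
\Gamma=\frac{G(0)+\frac12G(4\kappa)}{b^4}.
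$$

Lemma 7 shows that $\Gamma>0$. We measure the distance of $m$ from a lamellar profile on the ball $B_R(x)$ by

$$
d_R(m;x)=\inf_{|k|^2=\kappa,\ \vartheta\in\mathbb R}\left(\int_{B_R}\Big|\frac{m(x+y)}{\|m\|_2}-\sqrt2\cos(k\cdot y+\vartheta)\Big|^2dy\right)^{1/2}.
$$

**Theorem 2 (Continuous transition to lamellae).** *We have $f(\chi)=0$ for $\chi\le\chi_s$ and $f(\chi)<0$ for $\chi>\chi_s$. As $\chi\searrow\chi_s$,*

$$
f(\chi)=-\frac{(\chi-\chi_s)^2}{64\,\Gamma}\,(1+o(1)). \tag{4}
$$

*Let $\chi_i\searrow\chi_s$, and let $Q_i$ be admissible measures on arbitrary tori $\mathbb T_i$ with $F_{\chi_i}(Q_i)/f(\chi_i)\to1$. Then*

$$
\|m_i\|_2^2=\frac{\chi_i-\chi_s}{8\Gamma}\,(1+o(1)),\qquad\int_{\mathbb T_i}d_R(m_i;x)\,dx\to0\quad\text{for every }R>0. \tag{5}
$$

Evaluating the formulas gives $G(0)\approx0.12025$, $G(4\kappa)\approx0.09067$ and $256\,\Gamma\approx156.6$. The last number agrees with the lamellar fourth-order vertex of the Landau theory [5, 10]. These decimal values are not used in the proofs.

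The cells in Theorem 2 may grow at any rate, so a finite-dimensional reduction is not available. Instead, we observe the normalized composition from a uniformly distributed point and pass to a stationary random field, as in the lower bound method of Sandier and Serfaty [16]. The limit field solves the Helmholtz equation. We then show that plane waves are the only such fields that minimize the quartic energy.

## 3. Entropy Method – Proofs

### 3.1. An entropy identity

We first collect the properties of the critical mode.

**Lemma 3.** *The function $S$ has exactly one critical point $\kappa$ in $(0,\infty)$, and it is the maximum point. Moreover $3<\kappa<4$, $b>\frac12$, $\chi_s=2\kappa/b<4\kappa$, and*

$$
r'=\kappa n,\quad n'=\kappa(r-2\sigma),\quad r(\pm\tfrac12)=\pm b,\quad n(\pm\tfrac12)=-b, \tag{6}
$$

$$
\langle\sigma r\rangle=b,\qquad\theta=\sigma r-b,\qquad\int_{I_\pm}\theta\,ds=0,\qquad\|r\|^2=b-\frac{b^2}{\kappa}. \tag{7}
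$$

*Proof.* We have $S'=2\psi/\lambda^3$, where

$$
\psi(\lambda)=6-\lambda-(2\lambda+8)e^{-\lambda/2}+(\lambda+2)e^{-\lambda}.
$$

By repeated use of Rolle's theorem, $\psi$ has at most five real zeros, counted with multiplicity. Since $\psi(\lambda)\sim\lambda^3/12$ at zero and $\psi\to-\infty$ at $+\infty$, there is exactly one positive zero. It lies in $(3,4)$ because $\psi(3)>0.12$ and $\psi(4)<-0.05$. Hence $b>(1-e^{-3/2})^2>\frac12$.

The equation $\psi(\kappa)=0$ reads $\kappa S(\kappa)=b$, and direct integration gives $\langle\sigma r\rangle=\kappa S(\kappa)$. The relations (6) follow from $\alpha'=\kappa(\alpha-\sigma)$, $\beta'=-\kappa(\beta-\sigma)$, $\alpha(\frac12)=0$ and $\beta(\frac12)=b$. They imply $\theta'=\kappa\sigma n=\sigma r'$ and $\theta(\pm\frac12)=0$. Thus $\theta=\sigma r-b$, which has mean zero on each half of $I$. Finally,

$$
\|r\|^2=\|n\|^2=\kappa^{-1}\langle nr'\rangle=-2b^2/\kappa-\|r\|^2+2b.\qquad\square
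$$

Next we replace path measures by densities and currents. We call $(\rho,j)$ a *regular pair* if $\rho\in H^1(I;C^k(\mathbb T))$ and $j\in L^2(I;C^k(\mathbb T;\mathbb R^d))$ for all $k$, and

$$
\rho>0,\qquad\langle\rho\rangle=1,\qquad\rho'+\operatorname{div}j=0 .
$$

Its composition is $m=\langle\sigma\rho\rangle$, and its entropy is

$$
\mathcal H(\rho,j)=\int_{\mathbb T}\Big\{h\big(\rho(-\tfrac12)\big)+\Big\langle\frac{|j+\nabla\rho|^2}{4\rho}\Big\rangle\Big\}dx .
$$

**Lemma 4.** *For every admissible $Q$ there are regular pairs with $\mathcal H\le H(Q|Q_0)$ whose compositions converge in $L^2(\mathbb T)$ to that of $Q$. Conversely, every regular pair has the same entropy and composition as some admissible $Q$.*

*Proof.* We use Girsanov's theorem under a finite entropy condition [11, Section 2]. It gives an adapted process $v$ such that, under $Q$, $dX_s=v_s\,ds+\sqrt2\,dB_s$ with a Brownian motion $B$, and

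$$
H(Q|Q_0)=H\big(\operatorname{Law}(X_{-1/2})\,|\,dx\big)+\tfrac14\mathbb E_Q\langle|v|^2\rangle .
$$

Let $k_\varepsilon>0$ be the heat kernel of $\mathbb T$. Put

$$
\rho=\mathbb E_Qk_\varepsilon(x-X_s),\qquad j=\mathbb E_Q\big(v_sk_\varepsilon(x-X_s)\big)-\nabla\rho .
$$

By Itô's formula and (2), this is a regular pair with composition $k_\varepsilon*m$. The Jensen and Cauchy–Schwarz inequalities give $\mathcal H\le H(Q|Q_0)$.

Conversely, let $Q$ be the law of the diffusion with initial density $\rho(-\frac12)$ and drift $(j+\nabla\rho)/\rho$. Its marginals are $\rho(s)$, by uniqueness for the Fokker–Planck equation. The formula above gives $H(Q|Q_0)=\mathcal H$. $\square$

We now construct the operator $K$. Let

$$
\mathcal Z=\Big\{z\in L^2(I):\int_{I_+}z\,ds=\int_{I_-}z\,ds=0\Big\},\qquad Tz(s)=\kappa\int_s^{1/2}z(t)\,dt .
$$

For $z\in\mathcal Z$, the function $Tz$ vanishes at $-\frac12$, $0$ and $\frac12$. Define

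$$
A(z,\tilde z)=\langle z\tilde z-Tz\,T\tilde z\rangle,\qquad A(z)=A(z,z),\qquad A_\pm(z)=\int_{I_\pm}\big(z^2-(Tz)^2\big)ds .
$$

Poincaré's inequality on each half of $I$, together with $(\kappa/2\pi)^2<\frac12$, shows that

$$
A_\pm(z)\ge0,\qquad\tfrac12\|z\|^2\le A(z)\le\|z\|^2 . \tag{8}
$$

Every $P\in L^2(I)$ has a unique decomposition

$$
P=p+\tfrac12Mr+z,\qquad p=\langle P\rangle,\quad\mu:=bM=2\langle\sigma P\rangle,\quad z\in\mathcal Z .
$$

We write $\zeta=Tz$ and set

$$
KP=\tfrac12Mn+\zeta .
$$

Integration by parts and (6) give $\int_{I_\pm}n\zeta\,ds=\int_{I_\pm}rz\,ds$. Hence the mixed terms in $M$ and $z$ cancel in the following expression, and (7) yields

$$
\int_{I_\pm}\big(P^2-(KP)^2\big)ds=\tfrac12p^2\pm\tfrac12p\mu+A_\pm(z). \tag{9}
$$

In particular, $\|P\|^2-\|KP\|^2=p^2+A(z)\ge0$.

**Lemma 5 (Factorization).** *For every positive $\rho\in H^1(I)$ there is a unique positive $P\in H^1(I)$ with $\rho=P^2-(KP)^2$. The map $\rho\mapsto P$ is smooth.*

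*Proof.* We must solve $D=K\sqrt{\rho+D^2}$. If $P\ge0$, then $|\mu|\le2p$, and (8) gives $\|P\|^2\le C(p^2+A(z))$. So there is $\gamma<1$ with $\|KP\|^2\le\gamma\|P\|^2$ for all $P\ge0$. Therefore

$$
\big\|K\sqrt{\rho+D^2}\big\|^2\le\gamma\big(\langle\rho\rangle+\|D\|^2\big),
$$

and the map $D\mapsto K\sqrt{\rho+D^2}$ preserves a large ball of $L^2(I)$. It is continuous, and it is compact because $K:L^2\to H^1$ is bounded. Schauder's theorem gives a fixed point $D\in H^1(I)$.

Fixed points are bounded, and $D\mapsto\sqrt{\rho+D^2}$ has Lipschitz constant less than one on bounded sets of values. Since $\|K\|\le1$, the fixed point is unique. For the same reason, the linearization $\mathrm{Id}-K\big((D/P)\,\cdot\,\big)$ is injective. It is a compact perturbation of the identity on $H^1(I)$, hence invertible. The implicit function theorem gives smoothness. $\square$

Let $(\rho,j)$ be a regular pair. We apply Lemma 5 at each $x\in\mathbb T$, so that $P,p,M,\mu,z,\zeta$ become smooth functions of $x$. Set

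$$
D=KP,\qquad q=P-D>0,\qquad q^\dagger=P+D>0,\qquad J=j-(q\nabla q^\dagger-q^\dagger\nabla q).
$$

By (9) and $\langle\rho\rangle=1$,

$$
p^2+A(z)=1,\qquad m=p\mu+A_+(z)-A_-(z). \tag{10}
$$

Let $y_\pm=p+z(\pm\frac12)$ and $\eta_\pm=y_\pm-1$. By (6),

$$
q^\dagger(\tfrac12)=y_+,\qquad q(\tfrac12)=y_++\mu,\qquad q(-\tfrac12)=y_-,\qquad q^\dagger(-\tfrac12)=y_--\mu .
$$

These four numbers are positive, and so

$$
B_\pm:=(y_\pm\pm\mu)\,h(y_\pm)+\tfrac12\eta_\pm^2\ \ge\ \tfrac12\eta_\pm^2 .
$$

**Lemma 6 (Entropy identity).** *Every regular pair satisfies*

$$
\mathcal H=\int_{\mathbb T}\Big\{\frac{\chi_s}{4}\mu^2+2\kappa\|z\|^2+B_++B_-+|\nabla p|^2+A(\nabla z)+\Big\langle\frac{|J|^2}{4\rho}\Big\rangle\Big\}dx, \tag{11}
$$

*where $A(\nabla z)=\sum_lA(\partial_lz)$.*

*Proof.* Since $\rho=qq^\dagger$, we have $j+\nabla\rho=J+2q\nabla q^\dagger$. Hence

$$
\frac{|j+\nabla\rho|^2}{4\rho}=\frac{|J|^2}{4\rho}+\nabla q\cdot\nabla q^\dagger+j\cdot\nabla\log q^\dagger .
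$$

Formula (9), applied to $\partial_lP$, gives $\langle\nabla q\cdot\nabla q^\dagger\rangle=|\nabla p|^2+A(\nabla z)$. After integration over $\mathbb T$, the continuity equation turns the last term into $\rho'\log q^\dagger$.

Write $\rho_\pm=\rho(\pm\frac12)=y_\pm(y_\pm\pm\mu)$. It remains to compute $\Lambda=h(\rho_-)+\langle\rho'\log q^\dagger\rangle$ at fixed $x$. We have

$$
\langle\rho'\log q^\dagger\rangle=[\rho\log q^\dagger]-\langle q(q^\dagger)'\rangle,\qquad
\langle q(q^\dagger)'\rangle=\tfrac12[\rho]-[PD]+2\langle PD'\rangle .
$$

Therefore

$$
\Lambda=\sum_\pm\Big(\rho_\pm\log y_\pm+\frac{1-\rho_\pm}{2}\Big)+[PD]-2\langle PD'\rangle .
$$

Since $D(\pm\frac12)=-\mu/2$, we get $[PD]=-\frac\mu2(y_+-y_-)-\frac12\mu^2$. From $D'=\frac\kappa2M(r-2\sigma)-\kappa z$ and (7),

$$
-2\langle PD'\rangle=\kappa M^2\big(b-\tfrac12\|r\|^2\big)+2\kappa\|z\|^2=\frac{\chi_s}{4}\mu^2+\frac12\mu^2+2\kappa\|z\|^2 .
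$$

The terms $\frac12\mu^2$ cancel. The remaining boundary terms are

$$
\sum_\pm\Big(y_\pm(y_\pm\pm\mu)\log y_\pm+\frac{1-y_\pm^2}{2}\mp\mu y_\pm\Big)=(B_+-\mu)+(B_-+\mu).
$$

This proves (11). $\square$

### 3.2. Proof of Theorem 1

By Lemma 4 and $|m|\le1$, it suffices to consider regular pairs. Define the excess entropy and the remainder by

$$
\mathcal E=\mathcal H-\frac{\chi_s}{4}\|m\|_2^2,\qquad
\mathcal R=\int_{\mathbb T}\Big\{\|z\|^2+\eta_+^2+\eta_-^2+|\nabla p|^2+\|\nabla z\|^2+\Big\langle\frac{|J|^2}{\rho}\Big\rangle\Big\}dx .
$$

*Step 1: The quadratic term.* By (8), (10) and the Cauchy–Schwarz inequality,

$$
m^2\le\big(p|\mu|+A(z)\big)^2\le\big(p^2+A(z)\big)\big(\mu^2+A(z)\big)\le\mu^2+\|z\|^2 . \tag{12}
$$

Since $\chi_s/4<\kappa$, identity (11) implies

$$
\mathcal E\ge\tfrac14\mathcal R\ge0 . \tag{13}
$$

This is (3) with $c=0$. It remains to show that $\|m\|_4^4\le C\mathcal R$.

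*Step 2: The continuity equation in the new variables.* Positivity of $P$, (8) and (10) give

$$
|\mu|\le2,\qquad\|z\|^2\le2,\qquad0\le1-p\le\|z\|^2,\qquad|m-\mu|\le3\|z\|^2 . \tag{14}
$$

Let $u=p-1+z$, so that $P=1+\frac12Mr+u$. Expanding $\rho=P^2-D^2$ and $j=J+2(P\nabla D-D\nabla P)$, we obtain

$$
\rho=1+Mr+M^2\theta+\tilde\rho,\qquad j=n\nabla M+2\nabla\zeta+J+\nabla Y+j_1, \tag{15}
$$

where $\tilde\rho=2z+\rho_1$ and

$$
\begin{aligned}
\rho_1&=2(p-1)+M(ru-n\zeta)+u^2-\zeta^2,\\
Y&=M(nu-r\zeta),\\
j_1&=2M(r\nabla\zeta-n\nabla u)+2(u\nabla\zeta-\zeta\nabla u).
\end{aligned}
$$

By (14) and the formula for $\rho_\pm$,

$$
\begin{gathered}
\langle|\rho_1|+|Y|+|j_1|\rangle\le C\big(|M|+\|z\|\big)\big(\|z\|+|\nabla p|+\|\nabla z\|\big),\\
\tilde\rho(\pm\tfrac12)=\eta_\pm(2+\eta_\pm\pm\mu).
\end{gathered} \tag{16}
$$

We test $\rho'+\operatorname{div}j=0$ with a function $a(s,x)$ that is Lipschitz in $s$ and smooth in $x$. This gives

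$$
\begin{aligned}
&\int_{\mathbb T}\big\{\langle an\rangle(\Delta+\kappa)M+\langle a\theta'\rangle M^2\big\}dx\\
&\qquad=\int_{\mathbb T}\big\{\langle a'\tilde\rho\rangle-[a\tilde\rho]-\langle(2\zeta+Y)\Delta a\rangle+\langle(J+j_1)\cdot\nabla a\rangle\big\}dx .
\end{aligned} \tag{17}
$$

*Step 3: The quartic term.* Take $a=a_0(s)g(x)$ with $a_0$ smooth and $a_0(\pm\frac12)=0$. By (14), (16) and $\langle|J|\rangle^2\le\langle|J|^2/\rho\rangle$, the right-hand side of (17) is bounded by $C\mathcal R^{1/2}\|(1-\Delta)g\|_2$. The functions $n$ and $\theta'=\kappa\sigma n$ are linearly independent. So $a_0$ can be chosen to isolate either term on the left, and we conclude that

$$
\|(1-\Delta)^{-1}(\Delta+\kappa)M\|_2+\|(1-\Delta)^{-1}M^2\|_2\le C\mathcal R^{1/2}. \tag{18}
$$

Fix $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi=1$ on $[0,4\kappa]$, and let $M_0=\varphi(-\Delta)M$. On periodic functions, $\varphi(-\Delta)$ acts by convolution with a fixed Schwartz function on $\mathbb R^d$. Thus $\|M_0\|_\infty\le C$. The first bound in (18) and Parseval's identity give

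$$
\|M-M_0\|_2+\|(\Delta+\kappa)M_0\|_2\le C\mathcal R^{1/2}. \tag{19}
$$

Hence $\|M^2-M_0^2\|_2\le C\mathcal R^{1/2}$. The frequencies of $M_0^2$ lie in a fixed ball, so the second bound in (18) yields

$$
\|M_0^2\|_2\le C\|(1-\Delta)^{-1}M_0^2\|_2\le C\mathcal R^{1/2}.
$$

It follows that

$$
\|M\|_4^4\le C\mathcal R . \tag{20}
$$

By (14), also $\|m\|_4^4\le C\mathcal R$. Together with (13), this proves (3).

Finally, let $\chi\le\chi_s$ and $F_\chi(Q)\le0$. Then (3) forces $m=0$. Hence $H(Q|Q_0)=0$ and $Q=Q_0$. $\square$

*Remark.* Lemma 6 and Step 1 use no property of the cell other than integration by parts. Thus $\mathcal H\ge\frac14\chi_s\|m\|_2^2$ also holds for regular pairs on closed Riemannian manifolds, and in smooth bounded containers when the normal component of $j$ vanishes at the wall.

## 4. Analysis near the Bifurcation Point – Proofs

### 4.1. The quartic energy

The function $e_\lambda$ is even and has mean zero. Define

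$$
Z_\lambda=\tfrac12(e_\lambda-\theta)\in\mathcal Z,\qquad a_\lambda=\frac{e_\lambda'}{\lambda}-2TZ_\lambda .
$$

Then $a_\lambda$ is odd. Since

$$
\frac{e_\lambda'(s)}{\lambda}=-\frac{\lambda+\kappa}{2}\int_I\sigma(s-t)e^{-\lambda|s-t|}\big(\theta(t)-c_\lambda\big)dt,
$$

both $Z_\lambda$ and $a_\lambda$ are smooth functions of $\lambda\in[0,\infty)$ with values in $W^{1,\infty}(I)$.

**Lemma 7.** *For $\lambda\ge0$ and $z\in\mathcal Z$,*

$$
2\kappa\langle Z_\lambda z\rangle+\lambda A(Z_\lambda,z)=\tfrac12\langle a_\lambda'z\rangle+\tfrac\lambda2\langle a_\lambda Tz\rangle,\qquad a_\lambda(\pm\tfrac12)=\mp2Z_\lambda(\tfrac12), \tag{21}
$$

$$
G(\lambda)=\tfrac14\langle a_\lambda\theta'\rangle=2\kappa\|Z_\lambda\|^2+\lambda A(Z_\lambda)+2Z_\lambda(\tfrac12)^2+\tfrac\lambda4\|a_\lambda\|^2>0 . \tag{22}
$$

*Moreover,*

$$
G(\lambda)>\frac{3\lambda-4\kappa}{8\kappa}\,G(4\kappa)\qquad\text{for }0\le\lambda<4\kappa . \tag{23}
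$$

*Proof.* By continuity and $G(0)=\frac\kappa2\|\theta\|^2>0$, we may assume $\lambda>0$. The definition of $e_\lambda$ gives

$$
-e_\lambda''/\lambda+\lambda e_\lambda=(\lambda+\kappa)(\theta-c_\lambda),\qquad e_\lambda'(\pm\tfrac12)=\mp\lambda e_\lambda(\pm\tfrac12). \tag{24}
$$

This yields the boundary values of $a_\lambda$, as well as

$$
a_\lambda'=2(\lambda+\kappa)Z_\lambda-\kappa\theta+\text{const}.
$$

Integration by parts gives

$$
\lambda\langle a_\lambda Tz\rangle=\kappa\langle(\theta+2Z_\lambda)z\rangle-2\lambda\langle TZ_\lambda\,Tz\rangle .
$$

These two formulas imply (21). The first of them also gives $\langle a_\lambda\theta'\rangle=-\langle a_\lambda'\theta\rangle=4G(\lambda)$.

Equation (24) says that $e_\lambda$ minimizes the convex functional

$$
\mathcal G_\lambda(e)=\frac{\|e'\|^2}{4\lambda}+\frac\lambda4\|e-\theta\|^2+\frac{e(\frac12)^2+e(-\frac12)^2}{4}-\frac\kappa2\langle\theta(e-\theta)\rangle
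$$

among $e\in H^1(I)$ with mean zero. Testing (24) with $e_\lambda$ shows that the minimum is $G(\lambda)$. Now expand $\|a_\lambda\|^2$ and use $\langle e_\lambda'TZ_\lambda\rangle=\kappa\langle\theta Z_\lambda\rangle+2\kappa\|Z_\lambda\|^2$. This shows that the last expression in (22) equals $\mathcal G_\lambda(e_\lambda)$. If it vanished, we would have $e_\lambda=\theta$ and $e_\lambda'=0$, which is impossible. This proves (22).

Inequality (23) is now clear for $\lambda\le4\kappa/3$. For $4\kappa/3<\lambda<4\kappa$, put $t=3(4\kappa-\lambda)/(8\kappa)$. By (8) and (22), $G(\lambda)\ge\frac{8\kappa}{3}\|Z_\lambda\|^2$. Hence

$$
G(4\kappa)\le\mathcal G_{4\kappa}(e_\lambda)\le G(\lambda)+(4\kappa-\lambda)\|Z_\lambda\|^2\le(1+t)G(\lambda).
$$

Thus $G(\lambda)>(1-t)G(4\kappa)$, which is (23). $\square$

**Lemma 8.** *Let $W$ be a smooth stationary random field on $\mathbb R^d$ such that $W$ and all its derivatives have finite fourth moments. Assume that $\Delta W=-\kappa W$ and $\mathbb EW^2=1$. Let $\nu$ be the image under $\xi\mapsto|\xi|^2$ of the spectral measure of $W^2-1$. Then $\nu$ is supported in $[0,4\kappa]$, and*

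$$
\int G\,d\nu\ge\tfrac12G(4\kappa).
$$

*If equality holds, then almost surely $W(x)=\sqrt2\cos(k\cdot x+\vartheta)$ for some $\vartheta$ and some $k$ with $|k|^2=\kappa$.*

*Proof.* The spectral measure of $W$ lies on the sphere $|\xi|^2=\kappa$. So for each $\varepsilon>0$ we have $W=g*W$, with a Schwartz function $g$ whose Fourier transform is supported in $\{|\xi|\le\sqrt\kappa+\varepsilon\}$. By Fubini's theorem, $\tilde g*W^2=0$ for each Schwartz function $\tilde g$ whose Fourier transform vanishes on $\{|\xi|\le2\sqrt\kappa+2\varepsilon\}$. This proves the claim on the support.

Stationarity gives $\mathbb E\operatorname{div}(W^3\nabla W)=0$, that is, $3\,\mathbb E(W^2|\nabla W|^2)=\kappa\,\mathbb EW^4$. Since $\int\lambda\,d\nu=4\,\mathbb E(W^2|\nabla W|^2)$ and $\int d\nu=\mathbb EW^4-1$, we obtain

$$
\int(3\lambda-4\kappa)\,d\nu=4\kappa .
$$

The inequality now follows from (23).

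In the case of equality, $\nu$ is concentrated at $4\kappa$. Then $(\Delta+4\kappa)(W^2-1)=0$ almost surely, which means that

$$
|\nabla W|^2=\kappa(2-W^2).
$$

We conclude as in the equality case of Modica's gradient bound [1]. Differentiation gives $\nabla^2W\,\nabla W=-\kappa W\nabla W$, and taking the Laplacian gives $|\nabla^2W|^2=\kappa^2W^2$. The open set $\{\nabla W\ne0\}$ is not empty. On this set it follows that $\nabla^2W=-\kappa W\,\omega\otimes\omega$ with $\omega=\nabla W/|\nabla W|$, so $\omega$ is locally constant. Thus $W$ has the stated form on a ball, and hence everywhere by analyticity. $\square$

**Lemma 9.** *Consider a sequence of regular pairs on arbitrary tori with $0<\|m\|_2\to0$ and $\mathcal E=O(\|m\|_2^4)$. Then*

$$
\liminf\ \mathcal E/\|m\|_2^4\ge\Gamma .
$$

*If $\mathcal E/\|m\|_2^4\to\Gamma$, then $\int_{\mathbb T}d_R(m;x)\,dx\to0$ for every $R>0$.*

*Proof.* We omit the sequence index. It suffices to prove the claims along a further subsequence of any given subsequence.

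*Step 1: The limit field.* Let $\delta=\|m\|_2/b$ and $V=M_0/\delta$. By (13), $\mathcal R\le C\delta^4$. Then (14), (19) and (20) give

$$
\Big\|V-\frac M\delta\Big\|_2+\Big\|V-\frac{m}{\|m\|_2}\Big\|_2+\|(\Delta+\kappa)V\|_2\le C\delta,\qquad\|\nabla^lV\|_4\le C_l\quad(l\ge0). \tag{25}
$$

Let $x$ be uniformly distributed on $\mathbb T$. By (25), Markov's inequality and the Sobolev embedding, the laws of $V(x+\cdot)$ are tight in $C^\infty(\mathbb R^d)$. Along a subsequence they converge to the law of a stationary field $W$. By (25), $W$ satisfies the assumptions of Lemma 8.

*Step 2: A quadratic lower bound.* Besides (12), we have $m^2-\mu^2\le(2|\mu|+\|z\|^2)\|z\|^2$. Hence (11) implies

$$
\mathcal E\ge\int_{\mathbb T}\Big\{w_0\|z\|^2+w_+\eta_+^2+w_-\eta_-^2+A(\nabla z)+\Big\langle\frac{|J|^2}{4\rho}\Big\rangle\Big\}dx, \tag{26}
$$

with the weights

$$
w_0=2\kappa-\frac{\chi_s}{4}\min\{1,2|\mu|+\|z\|^2\},\qquad w_\pm=\min\{1,B_\pm/\eta_\pm^2\},
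$$

where $w_\pm=1$ if $\eta_\pm=0$. These weights are positive and bounded. Since $\mu$, $\|z\|$ and $\eta_\pm$ tend to zero in $L^2(\mathbb T)$, we have $\|w_0-2\kappa\|_2\to0$ and $\|w_\pm-1\|_2\to0$. Also $\int_{\mathbb T}\langle|\rho-1|\rangle\,dx\to0$ by (15) and (16).

*Step 3: Bounded test fields.* Fix $L>0$ and let $U=\min\{V^2,L\}$. Define $z^*$ and $a^*$ by applying to $U$ the Fourier multipliers $\varphi(\lambda)Z_\lambda(s)$ and $\varphi(\lambda)a_\lambda(s)$, where $\lambda=|\xi|^2$. Put $\eta^*=z^*(\pm\frac12)$. The multipliers are smooth and compactly supported in $\xi$. Hence $z^*$, $a^*$, $(a^*)'$ and their $x$-derivatives are bounded uniformly along the sequence.

We bound the convex quadratic expression in (26) from below by its tangent at

$$
(z,\eta_\pm,J)=\delta^2(z^*,\eta^*,\nabla a^*).
$$

By Step 2 and $\mathcal R\le C\delta^4$, replacing $w_0,w_\pm,\rho$ in the tangent by $2\kappa,1,1$ causes an error $o(\delta^4)$. The terms quadratic in the test fields are evaluated by Parseval's identity and (22). We find

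$$
\mathcal E\ge2\delta^2\mathcal X-\delta^4\int_{\mathbb T}U\,(\varphi^2G)(-\Delta)U\,dx-o(\delta^4),
$$

where

$$
\mathcal X=\int_{\mathbb T}\Big\{2\kappa\langle zz^*\rangle+A(\nabla z,\nabla z^*)+\eta^*(\eta_++\eta_-)+\tfrac14\langle J\cdot\nabla a^*\rangle\Big\}dx .
$$

Applying (21) to each Fourier mode, we get

$$
4\mathcal X=\int_{\mathbb T}\Big\{2\langle(a^*)'z\rangle-2a^*(\tfrac12)(\eta_++\eta_-)-2\langle\zeta\Delta a^*\rangle+\langle J\cdot\nabla a^*\rangle\Big\}dx .
$$

By (16) and $\|M\|_2\le C\delta$, this differs by $O(\delta^3)$ from the right-hand side of (17) with $a=a^*$. On the left-hand side of (17), $\langle a^*n\rangle=0$ because $a^*$ is odd in $s$. Thus (22) gives

$$
\mathcal X=\int_{\mathbb T}M^2\,(\varphi G)(-\Delta)U\,dx+O(\delta^3).
$$

In view of (25), we arrive at

$$
\frac{\mathcal E}{\delta^4}\ge\int_{\mathbb T}\big\{2V^2\,(\varphi G)(-\Delta)U-U\,(\varphi^2G)(-\Delta)U\big\}dx-o(1). \tag{27}
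$$

*Step 4: The limits $\delta\to0$ and $L\to\infty$.* The operators in (27) are convolutions with fixed integrable kernels. Moreover, $U$ is bounded and $V^2$ is uniformly integrable. So the integral converges to the corresponding expectation for $W^2$ and $\min\{W^2,L\}$. As $L\to\infty$, $\min\{W^2,L\}\to W^2$ in mean square. Since $\varphi=1$ on $[0,4\kappa]$, Lemma 8 gives

$$
\liminf\frac{\mathcal E}{\delta^4}\ge G(0)+\int G\,d\nu\ge G(0)+\tfrac12G(4\kappa)=b^4\Gamma .
$$

This is the first claim.

If $\mathcal E/\|m\|_2^4\to\Gamma$, then equality holds in Lemma 8. The distance in $L^2(B_R)$ from $V(x+\cdot)$ to the set of functions $\sqrt2\cos(k\cdot y+\vartheta)$, $|k|^2=\kappa$, then tends to zero in probability. Its second moment is bounded, so it also tends to zero in mean. By (25), we may replace $V$ by $m/\|m\|_2$. $\square$

### 4.2. Proof of Theorem 2

*Step 1: The upper bound.* Choose $k$ with $|k|^2=\kappa$, and a torus on which $W=\sqrt2\cos(k\cdot x)$ is periodic. Write $g=\cos(2k\cdot x)=W^2-1$. For small $\delta>0$,

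$$
\rho=1+\delta rW+\delta^2e_{4\kappa}\,g,\qquad j=\delta n\nabla W+\frac{\delta^2}{4\kappa}e_{4\kappa}'\nabla g
$$

is a regular pair with $m=\delta bW$. The map $P\mapsto P^2-(KP)^2$ has derivative $2\,\mathrm{Id}$ at $P=1$, and $Z_0=-\theta/2$. Comparison with (15) therefore shows that

$$
P=1+\tfrac12\delta rW+\delta^2(Z_0+Z_{4\kappa}\,g)+O(\delta^3)\quad\text{in }C^1(\mathbb T;H^1(I)),
$$

and that $J=\delta^2a_{4\kappa}\nabla g+O(\delta^3)$. Moreover, $\mu^2-m^2=O(\delta^5)$ and $B_\pm=\eta_\pm^2+O(\delta^5)$. We insert this into (11) and use (22) to obtain

$$
\mathcal E=\delta^4\big(G(0)+\tfrac12G(4\kappa)\big)+O(\delta^5)=\Gamma\|m\|_2^4+O(\delta^5).
$$

By Lemma 4, these pairs come from admissible measures. Hence $f(\chi)<0$ for every $\chi>\chi_s$. With $\varepsilon=\chi-\chi_s$ and the choice $\|m\|_2^2=\varepsilon/(8\Gamma)$, we get

$$
f(\chi)\le-\frac{\varepsilon^2}{64\Gamma}+o(\varepsilon^2). \tag{28}
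$$

For $\chi\le\chi_s$, Theorem 1 gives $f(\chi)=0$.

*Step 2: The lower bound.* Let $Q_i$ be as in the theorem. Such measures exist for every sequence $\chi_i\searrow\chi_s$, since $-\chi_i/4\le f(\chi_i)<0$. Put

$$
\varepsilon_i=\chi_i-\chi_s,\qquad t_i=\|m_i\|_2^2,\qquad\mathcal E_i=H(Q_i|Q_0)-\frac{\chi_s}{4}t_i .
$$

Then $F_{\chi_i}(Q_i)=\mathcal E_i-\varepsilon_it_i/4$. By (28), this is at most $-c\varepsilon_i^2$ for large $i$, while $\mathcal E_i\ge ct_i^2$ by Theorem 1. It follows that $c\varepsilon_i\le t_i\le C\varepsilon_i$ and $\mathcal E_i\le Ct_i^2$.

By Lemma 4, there are regular pairs whose compositions are within $t_i^2$ of $m_i$ in $L^2$ and whose excess entropies are at most $\mathcal E_i+o(t_i^2)$. Lemma 9 gives $\mathcal E_i\ge(\Gamma-o(1))t_i^2$. Consequently,

$$
F_{\chi_i}(Q_i)\ge\Gamma\Big(t_i-\frac{\varepsilon_i}{8\Gamma}\Big)^2-\frac{\varepsilon_i^2}{64\Gamma}-o(\varepsilon_i^2).
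$$

Comparison with (28) proves (4) and the first statement in (5). It also shows that $\mathcal E_i/t_i^2\to\Gamma$. The equality case of Lemma 9 then applies to the approximating pairs and gives the second statement in (5). $\square$

## 5. Outlook

For symmetric diblocks, the range of global minimality of the disordered state ends exactly at its first bifurcation point. Several questions remain open.

- Theorem 2 identifies lamellae to leading order and on bounded windows. It does not show that minimizers are exactly one-dimensional for a fixed $\chi>\chi_s$.
- Theorem 1 concerns minimizers. It does not exclude solutions of the SCFT equations with positive free energy for $\chi\le\chi_s$.
- The results of [8] suggest that (3) has an analogue for $A_nB_n$ stars exactly when $n\le5$. A proof would require a factorization at a junction of several arms.

Finally, all statements here concern the mean-field functional. For chains of finite length, composition fluctuations are predicted to shift the transition and to make it weakly first order [5].
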